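# The Gibbs-Thomson formula at second order in the curvature: corrections from island fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the density of vapour around an island of radius $r$ in the two-dimensional lattice gas to order $1/r^2$, and prove the result at all sufficiently low temperatures. Using the true equation of state of the vapour gives the correct $1/r$ term but not the correct $1/r^2$ term. Fluctuations of the island add $k_BT(5-2x)/[4\pi(1-x)r^2]$ to the Laplace pressure, where $x=(r_{\min}/r)^3$ and $r_{\min}$ is the smallest locally stable radius in the box. The main step is a proof that closed Ising contours of area $A$ have total weight asymptotic to $c_0A^{-5/4}e^{-w\sqrt A}$, with a relative error of nearly $A^{-1/2}$. The same estimate gives the rounding of the transition at which the island first appears, and a logarithmic shift in its position.

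## I. Introduction

Theories of the ripening and decay of islands on surfaces need the density of adatoms in equilibrium with a curved edge. The usual input is the Gibbs-Thomson formula
$$\rho(r)=\rho_\infty\exp[\gamma/(r\rho_sk_BT)].\tag{1}$$
Here $\gamma$ is the line tension, $\rho_s$ the density of the solid and $\rho_\infty$ the density of vapour beside a straight edge. Krishnamachari, McLean, Cooper and Sethna [1] found that Eq. (1) fits lattice gas simulations poorly. They improved the fit by taking the equation of state from the high field series of the Ising model. Their island still has a sharp radius and an edge free energy $2\pi\gamma r$, and the resulting error was not estimated.

Biskup, Chayes and Kotecký [2,3] later proved the $1/r$ term for every $T<T_c$, for islands with $r$ of order $L^{2/3}$ in a box of side $L$. They noted that higher orders lie beyond their argument.

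Fluctuations are expected to matter at the next order. Capillary wave theory predicts a factor $A^{-5/4}$ in the weight of a droplet of area $A$ [4], and nucleation simulations support this [5]. Such power laws have been used phenomenologically to shift the vapour pressure of a drop [6]. Logarithmic terms in the free energy have been measured [7], and have also been attributed to translation and breathing of the domain [8]. Particle-hole symmetry should remove the Tolman term [9]. Sharp rigorous asymptotics exist for open Ising interfaces [10,11] and for self-avoiding paths that cut a fixed area from a quadrant [12]. We know of no such result for a free, closed Ising contour, and of no previous determination of the full $1/r^2$ term. This paper supplies both.

Section II states the formula, and Section III collects the published results we use. Sections IV and V calculate the weights of an open edge and of a whole island. The formula is derived in Section VI. Section VII treats the stability of the island, and Section VIII concludes.

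## II. The Gibbs-Thomson formula to second order

We place $N$ atoms on a periodic square lattice of $V=L^2$ sites, with Hamiltonian $-\epsilon\sum_{\langle ij\rangle}n_in_j$. Put $b=\epsilon/2k_BT$, and let $\mu$ be the chemical potential measured from coexistence in units of $k_BT$. A configuration has weight $e^{\mu}$ per atom and $e^{-b}$ per dual edge separating an atom from a vacancy.

These edges form contours once fourfold vertices are split along a fixed diagonal. A contour is *large* if its diameter in the maximum norm exceeds $s=(\ln L)^4$. Its area $A$ counts all enclosed sites, including vacancies.

The following properties of the infinite system enter the formula.

- $m=\rho_s-\rho_\infty=1-2\rho_\infty$ is the spontaneous magnetization.
- $\chi$ and $\chi'$ are the first two $\mu$-derivatives of the vapour density at $\mu=0^-$.
- $w\sqrt A$ is the edge free energy, in units of $k_BT$, of the Wulff shape of area $A$. We write $\sigma=w/(2\sqrt\pi)=\gamma/k_BT$.

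With $N_e=N-\rho_\infty V$, the macroscopic free energy of an island is
$$F_0(A)=w\sqrt A+\frac{(N_e-mA)^2}{2\chi V}.\tag{2}$$
Its second derivative is $(m^2/\chi V)[1-x(A)]$, where
$$x(A)=\frac{w\chi V}{4m^2A^{3/2}}=\Big(\frac{A_{\min}}A\Big)^{3/2},\qquad A_{\min}=\pi r_{\min}^2,\qquad r_{\min}^3=\frac{\sigma\chi V}{2\pi m^2}.$$
This $r_{\min}$ is the stability limit of Ref. 1, with $\chi$ replacing its ideal gas value. We assume that $F_0$ has a local minimum $A_0$ with
$$x(A_0)\le\bar x<1,\qquad A_0\le V/1000.\tag{3}$$
This allows radii from order $L^{2/3}$ to order $L$.

The *island state* is the canonical ensemble conditioned on having exactly one large contour, with solid inside, diameter at most $L/2$ and area $A\ge A_{\min}$. In this state we define $r$ by $\pi r^2=\langle A\rangle$. We define $\rho$ as the mean density on the sites outside the contour and farther than $s$ from it.

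**Theorem 1.** *There is a $b_0$ such that, for fixed $b\ge b_0$, $\bar x<1$ and $\eta>0$, uniformly under Eq. (3) as $L\to\infty$,*
$$\boxed{\;\rho=\rho_\infty+\frac{\chi\sigma}{m\,r}+\left[\frac{\chi'\sigma^2}{2m^2}+\frac{\chi}{4\pi m}\,\frac{5-2x}{1-x}\right]\frac1{r^2}+O\Big(\frac{L^{\eta}}{rL}\Big),\;}\tag{4}$$
*where $x=(r_{\min}/r)^3$. If $\bar x<1/4$, the event defining the island state fails with probability $O(L^{-k})$ for every $k$, so Eq. (4) also describes the unconditioned ensemble.*

The error is $o(r^{-2})$ whenever $r\le L^{1-2\eta}$. For $r$ proportional to $L$, Eq. (4) gives the first-order law with error $O(r^{-2+\eta})$.

Once conservation of atoms is used, the corrected formula of Ref. 1 says that the pressures of the two phases differ by $\gamma/r$. Its expansion gives Eq. (4) without the second term in the bracket.

## III. Contour details

Below, $c$ and $K$ denote positive constants that may depend on $b$ and $\bar x$. A quantity is *negligible* if it decays faster than every power of the length scale in question. We take $\eta$ small.

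**a) Cluster expansion.** We use the standard Pirogov-Sinai expansion for small contours [13,14]. For large $b$ and complex $|\mu|\le1/s$, the logarithm of the partition function of a vapour region is a sum of analytic cluster weights. The support $C$ of a cluster is a connected union of contours, with $|C|$ edges. The weights with support $C$, and each of their first four derivatives, have absolute sum at most $e^{-b|C|/2}$. For a solid region one replaces $\mu$ by $-\mu$ and adds $\mu$ per site.

Let $p(\mu)$ be the resulting vapour pressure in units of $k_BT$. Its first three derivatives at zero are $\rho_\infty$, $\chi$ and $\chi'$, up to negligible terms. The pressure difference between solid and vapour is odd in $\mu$:
$$\Delta(\mu)=\mu+p(-\mu)-p(\mu)=m\mu+O(\mu^3).$$

Share each cluster weight equally among the sites bordering its support. Up to a negligible relative error, the configurations whose only large contour is $\Gamma$ then have weight
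$$Z_\Gamma(\mu)=\exp\Big[Vp(\mu)+A\Delta(\mu)-b|\Gamma|+\sum_C\Phi_\mu(C,\Gamma)\Big].\tag{5}$$
Here $-\Phi_\mu$ is the weight of the clusters on $C$ that are incompatible with $\Gamma$, each share being evaluated in the phase that $\Gamma$ assigns to its site. It depends only on the edges of $\Gamma$ that meet $C$ and on which of their sides is solid. Exchanging the sides reverses $\mu$. Equation (5) also holds for several large contours, with $A$ the area of the solid region.

On the infinite lattice, without the cutoff $s$, put $\Phi'=\partial_\mu\Phi_\mu|_{\mu=0}$ and
$$u_t(\Gamma)=\exp\Big[-b|\Gamma|+\sum_C(\Phi_0+t\Phi')\Big]=u_0(\Gamma)e^{tB(\Gamma)}.$$
Then $|B|\le|\Gamma|$ and, to the same accuracy,
$$Z_\Gamma(\mu)=u_0(\Gamma)\exp\big[Vp+A\Delta+\mu B+O(|\mu|^2|\Gamma|)\big].\tag{6}$$

**b) Line tension.** We use axes $X,Y$ at $45^\circ$ to the lattice, so that edges are steps $(\pm1,\pm1)$ and a site has area 2. The sum of $u_0$ over open contours from the origin to $(X,Y)$ is the dual two-point function. It is at most $e^{-\tau(X,Y)}$ and has exponential rate $\tau$ [15]. The line tension $\tau$ is the support function of the Wulff set [16]
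$$\mathcal W=\{(q_1,q_2):\ 2\cosh q_1\cosh q_2\le\cosh^2b/\sinh b\}.$$
This set lies between the diamonds $|q_1|+|q_2|\le b-1$ and $|q_1|+|q_2|\le b$, and $w=2\sqrt{2|\mathcal W|}\le4b$. The Wulff curve enclosing $R^2$ sites is therefore close to $|X|+|Y|=R$.

**c) Wulff construction.** We use two of its standard estimates [2,13,15,17].

*Stability.* A simple closed curve enclosing the area of one site, at a small Hausdorff distance $d$ from the nearest translate of the corresponding Wulff curve, has $\oint\tau\ge w+cd^2$.

*Localization.* Fix $\delta>0$, and consider the contours of area $R^2$ whose Hausdorff distance from every translate of the Wulff curve of that area exceeds $\delta R$. For large $R$ their total $u_0$-weight, counted up to translation, is at most $e^{-(w+c(\delta))R}$. This is the usual consequence of the skeleton bound and stability.

## IV. The weight of an open edge

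We follow the approach of Refs. 10 and 13, keeping track of the error and of $t$.

We first make the weights positive by a known device [18]. Let $\nu$ be the number of visits of $\Gamma$ to vertices of $C$. For $\nu\ge1$ put
$$\Psi_t(C,\Gamma)=\exp\big[\Phi_0+t\Phi'+3\nu e^{-b|C|/2}\big]-1.$$
The added terms sum to $(b'-b)|\Gamma|$, where $b'-b$ is a small constant. Hence
$$u_t(\Gamma)=\sum_{\mathcal C}e^{-b'|\Gamma|}\prod_{C\in\mathcal C}\Psi_t,$$
where $\mathcal C$ runs over sets of supports touching $\Gamma$. We call $(\Gamma,\mathcal C)$ a decorated path, and $|\Gamma|+\sum_{\mathcal C}|C|$ its size. For real $|t|\le1$ we have $\Psi_t>0$ and $|\partial_t\ln\Psi_t|\le2$. For complex $|t|\le1$,
$$\sum_{\mathcal C}\prod_{C\in\mathcal C}|\Psi_t|\,e^{b|C|/8}\le e^{|\Gamma|}.\tag{7}$$

An *arc* of width $n$ is a decorated path from $(0,0)$ to $(n,Y)$ that lies in $0<X<n$, with its decorations, except for its endpoints. The solid is below it. Let $S$ be the signed area between the path and its chord, and let $\Xi_n(Y,S)$ be the total weight of arcs with given $Y$ and $S$. The lattice requires $Y\equiv n\pmod 2$ and then confines $S$ to a coset of $2\mathbb Z$.

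A vertical lattice line is *clean* if the path visits it once and no decoration touches it. Clean lines cut the arc into *pieces*, whose weights multiply.

Define
$$g(q)=\sup_v[qv-\tau(1,v)]=-\operatorname{arccosh}\frac{\cosh^2b}{2\sinh b\cosh q},\qquad G(q,\lambda)=\int_{-1/2}^{1/2}g(q-\lambda\xi)\,d\xi .$$
Since $g''>0$, the Hessian of $G$ is positive definite and its Legendre transform $I$ is smooth. The value of $I$ at $\nabla G(q,\lambda)$ is $\int\tau$ along the curve of unit width with slope $g'(q-\lambda\xi)$. We call this curve, scaled to width $n$, the optimal curve.

Let $\ell$ be of order $n^\eta$. An arc is *typical* if:

(i) every piece has size at most $\ell$;

(ii) between any two clean lines $k$ columns apart, its rise differs from that of the optimal curve by at most $k/20+\ell$.

**Lemma.** *Let $(Y,S)$ be allowed by the lattice, with $(Y/n,S/n^2)=\nabla G(q,\lambda)$ and $|q|+|\lambda|/2\le0.8b$. For real $t=O(n^{\eta-1})$,*
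$$\Xi_n(Y,S)=n^{-2}\,\alpha\Big(\frac Yn,\frac S{n^2}\Big)e^{-nI(Y/n,\,S/n^2)}\big[1+O(n^{-1}+nt^2)\big],\tag{8}$$
*where $\alpha$ is smooth, positive and independent of $t$. Atypical arcs carry a fraction at most $e^{-c\ell}$ of this weight.*

The proof has four parts. It applies to either diagonal splitting rule, so the lemma also covers arcs facing down, left or right.

**a) Wide pieces are rare.** Put $\hat\Xi_n(q,h)=\sum e^{qY+hS}\,\Xi_n(Y,S)$. A step up or down in column $j$ acquires the factor $e^{\pm q_j}$, where $q_j=q-h[j-(n+1)/2]$. Suppose $|\mathrm{Re}\,q_j|\le0.9b$ for all $j$. A piece of width one is a single step, of total weight $f(q_j)=2e^{-b'}\cosh q_j$, and $f(\mathrm{Re}\,q_j)\le2e^{-b/10}$.

Consider a piece of width $k\ge2$ with $i$ backward steps. There are at most $2^{k+2i}$ sequences of horizontal directions. Summing the vertical directions gives at most $(2e^{-b/10})^{2i}\prod_jf(\mathrm{Re}\,q_j)$, the product being over the columns of the piece.

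A line visited twice contains an endpoint of a backward step. The decorations must therefore touch at least $k-1-2i$ lines, so $\sum|C|\ge k-1-2i$. Using Eq. (7) and summing over $i$ gives
$$\sum_{\text{pieces of width }k}|\text{tilted weight}|\;e^{\text{size}}\le e^{-bk/30}\prod_jf(\mathrm{Re}\,q_j).\tag{9}$$

**b) The generating function.** Suppose also that $|\mathrm{Im}\,q_j|\le1/2$, so that $|f(q_j)|\ge\cos(1/2)f(\mathrm{Re}\,q_j)$. By Eq. (9) the wide pieces form a dilute gas of disjoint intervals. Its cluster expansion is
$$\ln\hat\Xi_n=\sum_{\text{intervals }J}\psi_{|J|}(q_J,h,t),\qquad\psi_1=\ln f,\qquad|\psi_k|\le e^{-bk/40}\quad(k\ge2),$$
where $q_J$ is the tilt at the centre of $J$.

Rotating a piece through $180^\circ$ preserves its rise, reverses its area and exchanges solid with vapour. Hence $\psi_k(q,h,t)=\psi_k(q,-h,-t)$, and there are no terms linear in $h$ or $t$.

In a slightly smaller domain, Cauchy's estimate now lets us set $h=t=0$ in the last two arguments, at a total cost $O(n|h|^2+n|t|^2)$. Apply the midpoint rule to the sum over intervals of each length. For $h=\lambda/n$ this gives
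$$\ln\hat\Xi_n=n\int_{-1/2}^{1/2}\tilde g(q-\lambda\xi)\,d\xi+E(q+\lambda/2)+E(q-\lambda/2)+O(n^{-1}+n|t|^2).\tag{10}$$
The functions $\tilde g=\sum_k\psi_k(\cdot,0,0)$ and $E=-\frac12\sum_k(k-1)\psi_k(\cdot,0,0)$ are analytic.

To identify $\tilde g$, take $h=t=0$. Arcs are among the decorated open contours from the origin to the line $X=n$. Conversely, such a contour either has no clean line or consists of an arc and two end pieces. The estimate in a) also bounds these extra objects, because columns outside $[0,n]$ are crossed only in forward and backward pairs. The two tilted sums thus have a bounded ratio, and Section III b) gives $\tilde g=g$.

**c) Fourier inversion.** We have
$$\Xi_n(Y,S)=\frac1{\pi^2}\iint_{[-\pi/2,\pi/2]^2}\hat\Xi_n(q+i\varphi,h+i\theta)\,e^{-(q+i\varphi)Y-(h+i\theta)S}\,d\varphi\,d\theta .$$
Under the real tilt, Eq. (9) shows that at least $9n/10$ columns are single steps, except with probability $e^{-cn}$. Given the wide pieces, these steps are independent. Each contributes a factor of modulus at most $e^{-c\sin^2\varphi_j}$, where $\varphi_j=\varphi-\theta[j-(n+1)/2]$.

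Over any $9n/10$ columns,
$$\sum\sin^2\varphi_j\ge cn\min(1,\varphi^2+n^2\theta^2).$$
For $n|\theta|\le1$ this follows because $\varphi_j$ is linear in $j$. For $n|\theta|>1$, at most two thirds of the $\varphi_j$ lie in a sufficiently small fixed neighbourhood of $\pi\mathbb Z$.

Only a small neighbourhood of $(\varphi,n\theta)=0$ therefore matters. There Eq. (10) applies, and the integral has a nondegenerate saddle with widths $n^{-1/2}$ and $n^{-3/2}$. The corrections of order $n^{-1/2}$ are odd and integrate to zero. This proves Eq. (8).

**d) Typical arcs.** Under the real tilt, Eq. (9) bounds the probability that (i) fails by $ne^{-\ell}$. The part between two given clean lines is itself a tilted arc. Apply Eq. (10) to it, with $q$ shifted by a small constant in either direction. The exponential Chebyshev inequality then bounds the probability that (ii) fails for these lines by $Ke^{-c\ell}$. Summing over pairs of lines costs a factor $n^2$. By Eq. (8), conditioning on $(Y,S)$ costs at most $Kn^2$. ∎

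## V. The weight of an island of given area

Let $Q_t(A)$ be the sum of $u_t(\Gamma)$ over contours of area $A$, counted up to translation. Put $R=\sqrt A$.

**Theorem 2.** *For $b\ge b_0$ there is a $c_0>0$ such that, for every small $\eta>0$ and uniformly in real $|t|\le R^{\eta-1}$,*
$$Q_t(A)=c_0A^{-5/4}e^{-w\sqrt A}\big[1+O(R^{6\eta-1})\big].\tag{11}$$

A closed contour has no preferred points at which to cut it. We shall give a rule that cuts almost every contour, in exactly one way, into four arcs and four short joints. Fix a small $\delta$, depending on $b$, and an integer $\ell$ of order $R^\eta$.

**a) Regular contours.** There are at most $K3^n$ contours of length $n$ up to translation, and $|\Gamma|\ge4R$. Equation (7) and $w\le4b$ therefore let us impose
$$|\Gamma|\le4.01R,\qquad\sum|C|\le0.01R,$$
losing a weight at most $e^{-(w+c)R}$. For the remaining contours $u_t/u_0=e^{O(R^\eta)}$. By localization we may also assume that $\Gamma$ lies within $\delta R$ of a Wulff curve, which we centre at the origin.

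At least $1.995R$ vertical lines are visited twice or more. Hence at most $0.03R$ lines are visited more than twice or touched by a decoration. Each window $0.65R\le\pm X\le0.75R$ thus contains a line that is visited exactly twice and is free of decorations.

Two such lines cut out an upper and a lower *long arc*. Their scaled rises and areas are within $O(\delta)$ of those of the Wulff curve, whose tilt there is at most $0.75b$. So the lemma applies.

Replace the upper long arc by any typical arc with the same endpoints and area. The new arc stays in $Y>0.1R$, while the rest of the decorated contour in that strip lies in $Y<-0.2R$. The result is a decorated contour of area $A$, and its weight factorizes. Each result arises from only polynomially many choices of the two lines. By the lemma, contours with an atypical upper long arc therefore have weight at most $e^{-c\ell}Q_t(A)$.

The same holds in the other three directions. We call the remaining contours *regular*.

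**b) The cutting rule.** Let $a$ be the integer nearest $R/2$. For an integer $z$, let $D(z)$ be the vertical extent of the part of $\Gamma$ in $X\ge z+a$, minus the vertical extent of the part in $X\le z-a$. The function $D$ is nonincreasing, so there is a unique $z$ with $D(z)\ge0>D(z+1)$. It lies within $O(\delta R)$ of the centre. Translate the contour so that
$$D(0)\ge0>D(1).\tag{12}$$

The top and bottom arcs are the parts of the upper and lower halves between their outermost clean lines in $|X|\le a-2$. Label their endpoints $P_1,\dots,P_4$, clockwise from the upper right.

Let $P_1'$ be the point on the highest clean horizontal line of the right half that is at least $100\ell$ below $P_1$. Define the other $P_i'$ symmetrically. These points bound the right and left arcs. The decorated path between $P_i$ and $P_i'$ is the *joint* $J_i$.

Near the joints the Wulff curve has slope close to $\pm1$. Properties (i) and (ii) therefore imply that, for a regular contour, $J_1$ satisfies these conditions:

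1. Its size is at most $\ell^3$. Apart from its endpoints, it lies to the right of $P_1$ and above $P_1'$.
2. We have $0\le a-2-X(P_1)\le\ell$, and $J_1$ has no clean vertical line in $X(P_1)<X\le a-2$.
3. We have $Y(P_1')\le Y(P_1)-100\ell$, and $J_1$ has no clean horizontal line in $Y(P_1')<Y\le Y(P_1)-100\ell$.
4. We have $X(P_1')\ge X(P_1)+50\ell$.

Call joints obeying these conditions, or their mirror images, *admissible*. If horizontal positions are recorded relative to the lines $X=\pm a$, the set of admissible joints depends only on $\ell$.

Conversely, glue admissible joints to typical arcs whose data are close to those of the Wulff curve. By (i) and (ii), the right half of the top arc stays above $Y(P_1)-2\ell$. Likewise, the upper half of the right arc stays to the right of $X(P_1')-2\ell$. The other corners are similar.

The eight parts therefore meet only at their endpoints, and their weights multiply. No arc interferes with the lines tested in conditions 2 and 3. If Eq. (12) holds, the rule thus returns the original eight parts, and gluing is injective.

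Finally, write $Y_i=Y(P_i)$ and $d=(Y_1-Y_2)-(Y_4-Y_3)$. The extreme heights that determine $D(0)$ and $D(1)$ are attained in the joints. Hence $D(0)-d$ and $D(1)-d$ depend on the joints alone. Equation (12) and lattice parity restrict $d$ to a set of integers of magnitude $O(\ell^3)$, determined by the joints. For straight joints $D(0)-D(1)=4$, and this set is not empty.

**c) The sum over arcs.** Fix the joints and $d$. Closure of the contour and the area constraint leave five free variables:
$$v=\Big(\frac{Y_1-Y_2}R,\ \frac{Y_1-Y_4}R,\ \frac{S_{\rm top}}{R^2},\ \frac{S_{\rm bottom}}{R^2},\ \frac{S_{\rm right}}{R^2}\Big).$$
The area of the left arc automatically lies in its allowed coset, since every closed lattice path has even area in these coordinates.

We sum over a fixed ball of radius $K\delta$ about the Wulff value of $v$. This includes all regular contours. By the lemma, restricting the four arcs to be typical changes each term by a relative amount $O(e^{-c\ell})$.

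Let $\zeta$ collect $a/R-1/2$, the offsets and displacements of the joints divided by $R$, the number $d/R$, and the areas between the joints and their chords divided by $R^2$. Then $\zeta=O(\ell^3/R)$. By Eq. (8), the four arcs have weight
$$R^{-8}\tilde\alpha(v,\zeta)\,e^{-RH(v,\zeta)}\big[1+O(\ell^2/R)\big],$$
where $H$ and $\tilde\alpha>0$ are smooth and independent of $R$ and $t$.

Suppose all components of $\zeta$ except the first vanish. Then $H$ is $\oint\tau$ for a closed curve enclosing the area of one site, with equal chords on the lines $X=\pm a/R$. Its minimum is $w$, attained by the centred Wulff curve, whatever the value of $a/R$ near $1/2$.

This minimum is nondegenerate. Indeed, suppose the curve is within $d'$ of a translate of the Wulff curve. A horizontal translation changes the difference of the two chords at a nonzero rate, so it must be $O(d')$. Then $v$ is within $O(d')$ of its Wulff value $v_0$, and stability gives $H\ge w+c|v-v_0|^2$.

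The minimum $H_*(\zeta)$ of $H$ over $v$ is consequently smooth, and
$$RH_*(\zeta)=wR+\mathcal L+O(\ell^6/R).$$
Here $\mathcal L$ is a linear function of the unscaled offsets, displacements and $d$, with coefficients independent of $R$.

The lattice spacings are $2/R$ in the first two components of $v$ and $2/R^2$ in the others. They are much smaller than the width $R^{-1/2}$ of the peak. Poisson summation, applied to the areas first, replaces the sum by an integral with negligible error. Laplace's method then gives a constant times
$$R^{-8}\cdot R^{8}\cdot R^{-5/2}\,e^{-wR-\mathcal L}\big[1+O(\ell^6/R)\big].$$

**d) The sum over joints.** Setting $t=0$ in the weight of a joint changes it by a factor $1+O(|t|\ell^3)$. All terms are positive, so summing over joints and $d$ preserves the relative error. The total is $c(\ell)R^{-5/2}e^{-wR}[1+O(\ell^6/R)]$, where $c(\ell)$ does not depend on $A$ or $t$.

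Straight joints show that $c(\ell)\ge e^{-K\ell}$, so the losses in a) are negligible. Cutting bounds $Q_t$ from above and gluing bounds it from below. Hence
$$Q_t(A)\,A^{5/4}e^{w\sqrt A}=c(\ell)\big[1+O(R^{6\eta-1})\big].$$

One value of $\ell$ serves for all areas between $A$ and $4A$. Over that range the logarithm of the left side varies by $O(R^{6\eta-1})$. These variations are summable over $A,4A,16A,\dots$. The left side therefore converges to some $c_0\in(0,\infty)$ at the stated rate. ∎

We also need complex $\mu$. Apply Eq. (11) at $t=0$ and at $t=\pm R^{\eta-1}$. With weights $u_0$ at fixed area, the means of $\cosh tB-1$ and $\sinh tB$ are $O(R^{6\eta-1})$. So is the mean of $tB$, because $|\sinh y-y|\le\cosh y-1$.

Now use $|e^z-1-z|\le2(\cosh|z|-1)$, and discard contours longer than $5R$ as in a). For complex $|\mu|\le R^{\eta-1}$ we obtain
$$\sum_\Gamma u_0(\Gamma)\,e^{\mu B+O(|\mu|^2|\Gamma|)}=c_0e^{\Lambda(A)}\big[1+O(R^{6\eta-1})\big],\qquad\Lambda(A)=-w\sqrt A-\tfrac54\ln A.\tag{13}$$

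## VI. Corrected Gibbs-Thomson formula at fixed particle number

From now on $R=\sqrt{A_0}$, so that $cL^{2/3}\le R\le L$. We write $\omega$ for $L^{K\eta}/R$, with $K$ independent of $\eta$. Put
$$\Omega(\mu,A)=Vp(\mu)+A\Delta(\mu)-N\mu .$$
For $\mu=O(1/R)$ we have $V\mu^3=O(1)$, and therefore
$$\Omega=Vp(0)-\mu(N_e-mA)+\tfrac12\chi V\mu^2+O(1).\tag{14}$$

Near $A_0$, the stationarity equations for $\Omega+\Lambda$ reduce to $m\mu=w/(2\sqrt A)+O(R^{-2})$ and $F_0'(A)=O(R^{-2})$. Since $F_0''\ge c/V$ there, they have a solution $(\mu_*,A_*)$ with $A_*=A_0+O(V/R^2)$.

Let $Z(A)$ be the canonical weight of configurations with one large contour, of area $A$. We calculate its tails, its centre and then the required averages.

**a) Tails.** For real $\mu=O(1/R)$, Eqs. (6) and (11) give
$$Z(A)\le\sum_\Gamma Z_\Gamma(\mu)e^{-\mu N}\le KV\exp\big[\Omega(\mu,A)+\Lambda(A)+K\sqrt A/R\big].\tag{15}$$
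Put $y=A-A_*$ and $\mu=\mu_*-\kappa\operatorname{sgn}y$. Relative to its stationary value, $\Omega+\Lambda$ equals
$$-m\kappa|y|\,[1+o(1)]+\tfrac12\chi V\kappa^2[1+o(1)]+\big[\Lambda(A)-\Lambda(A_*)-y\Lambda'(A_*)\big].$$

For $A\ge A_{\min}$ the last bracket is at most $K|y|/R$. It is also at most $x'm^2y^2/(2\chi V)$ for some $x'<1$ depending only on $\bar x$. This is because $\Lambda''=(m^2/\chi V)x(A)[1+o(1)]$, where $x\le1$ on the segment from $A_*$ to $A$ and $x$ is bounded away from 1 on its first half.

Choose $\kappa=\min(m|y|/\chi V,\ K_1/R)$, with $K_1$ a large constant. Then
$$\Omega(\mu,A)+\Lambda(A)\le\Omega(\mu_*,A_*)+\Lambda(A_*)-c\min(y^2/V,\ |y|/R).\tag{16}$$
Since $\sqrt A/R\le K(1+|y|/R^2)$, the areas with $|y|>L^{1+\eta}$ are negligible compared with the central weight found next.

**b) The central range.** For $|y|\le L^{1+\eta}$, let $\mu_A$ be the real solution of $\partial_\mu\Omega=0$. It satisfies $\mu_A=\mu_*+O(L^{\eta-1})$. We have
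$$Z(A)=\frac1{2\pi}\int_{-\pi}^{\pi}\sum_\Gamma Z_\Gamma(\mu_A+i\theta)\,e^{-(\mu_A+i\theta)N}\,d\theta,$$
and we may again assume $|\Gamma|\le5\sqrt A$.

Consider the grand canonical measure at $\mu_A$, given $\Gamma$. By Eq. (3), $N\le V/100$. Raising $\mu$ by $1/(2s)$ in Eq. (5) and applying Chebyshev's inequality shows that there are fewer than $V/50$ atoms, except with probability $e^{-cV/s}$.

In a fixed array of disjoint $3\times3$ blocks, at least $V/20$ then have their eight outer sites empty. Given all other sites, the centres of these blocks are independent Bernoulli variables, with parameter bounded away from 0 and 1. The characteristic function of the particle number is therefore at most $e^{-cV\theta^2}$ plus a negligible term. We may thus keep only $|\theta|\le L^{\eta-1}$.

In that range Eqs. (6) and (13) apply, the latter with $2\eta$ in place of $\eta$. Also $\partial_\mu^2\Omega=\chi V[1+O(\omega)]$. The Gaussian integral gives
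$$Z(A)=\frac{c_0V}{\sqrt{2\pi\chi V}}\,e^{-F(A)}[1+O(\omega)],\qquad F(A)=-\Omega(\mu_A,A)-\Lambda(A).\tag{17}$$

Now insert the occupation number of a vapour site farther than $s$ from $\Gamma$. The bound at large $\theta$ loses at most one block. At small $\theta$ the cluster expansion supplies a factor $p'(\mu_A+i\theta)$, up to a negligible term. Its part linear in $\theta$ integrates to zero against the Gaussian. Hence
$$\rho=\langle p'(\mu_A)\rangle+O(\omega/L).\tag{18}$$
Here and below, averages over $A$ are taken in the central range.

**c) Averaging over the area.** Differentiating $F$ gives
$$F'=-\Delta(\mu_A)-\Lambda'(A),\qquad F''=\frac{m^2}{\chi V}\big[1-x(A)+O(\omega)\big],$$
with $F'(A_*)=0$. Thus $\langle|y|^k\rangle=O(L^k)$ for each $k$, and $\langle|F'|\rangle=O(1/L)$.

The function $F'e^{-F}$ is a total derivative. Replacing its normalized sum by an integral costs $O(1/V)$, and the error in Eq. (17) costs $O(\omega/L)$. Hence $\langle F'\rangle=O(\omega/L)$, that is,
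$$\langle\Delta(\mu_A)\rangle=\Big\langle\frac w{2\sqrt A}+\frac5{4A}\Big\rangle+O(\omega/L).\tag{19}$$

Across the central range $x(A)$ varies by $O(L^{3+\eta}/R^5)$. With $x=x(\langle A\rangle)$ we therefore have
$$\operatorname{Var}A=\frac{\chi V}{m^2(1-x)}\big[1+O(\omega+L^{3+\eta}/R^5)\big].$$

Expand Eq. (19) about $\langle A\rangle=\pi r^2$. The linear term vanishes. The leading quadratic term is
$$\frac{3w}{16\langle A\rangle^{5/2}}\,\frac{\chi V}{m^2(1-x)}=\frac{3x}{4(1-x)\,\pi r^2}.$$
The remaining terms are $O(L^3/R^7+L^2/R^6+\omega L^2/R^5+L^{5+\eta}/R^{10})$. The cubic part of $\Delta$ contributes $O(R^{-3})$. All of these are $O(\omega/L)$, because $R^3\ge cL^2$. We conclude that
$$m\langle\mu_A\rangle=\frac\sigma r+\frac1{\pi r^2}\Big[\frac54+\frac{3x}{4(1-x)}\Big]+O(\omega/L).\tag{20}$$

Finally, $\operatorname{Var}\mu_A=O(1/V)$, so Eq. (18) becomes
$$\rho=\rho_\infty+\chi\langle\mu_A\rangle+\tfrac12\chi'\langle\mu_A\rangle^2+O(\omega/L).$$
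Substituting Eq. (20) and renaming $\eta$ proves Eq. (4) in the island state.

## VII. Stability of the island and the condensation threshold

We now remove the conditioning. In this section $x=x(A_0)$. Equation (2) gives $N_e=mA_0(1+2x)$ and
$$F_0(A_0)=wR\Big(1+\frac x2\Big),\qquad F_0(0)-F_0(A_0)=wR\,\frac{1-4x}{8x}.\tag{21}$$

Let $Z_{\rm isl}$ be the weight of the island state. Summing Eq. (17), and keeping the cubic term in Eq. (14), gives
$$Z_{\rm isl}=\frac{c_0VA_0^{-5/4}}{m\sqrt{1-x}}\exp\big[Vp(0)-F_0(A_0)+\tfrac16\chi'V\mu_*^3+o(1)\big].\tag{22}$$

Let $Z_{\rm vap}$ be the weight of the configurations with no large contour. If $x\ge1/100$, then $\mu_0=N_e/\chi V$ is $O(1/R)$, and the inversion of Section VI b) gives
$$Z_{\rm vap}=(2\pi\chi V)^{-1/2}\exp\big[Vp(0)-F_0(0)+\tfrac16\chi'V\mu_0^3+o(1)\big].\tag{23}$$
The contribution with a solid background is covered by a) below. We show in three steps that all other configurations are negligible compared with $Z_{\rm isl}+Z_{\rm vap}$.

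**a) Long contours or a solid background.** Take $\mu=0$ in Eq. (5). Families of large contours of total length above $7R$ have weight at most $Ke^{Vp(0)-7(b-3)R}$. This is negligible, since $F_0(A_0)\le6bR$.

The remaining families do not wind around the torus, and they enclose at most $V/300$ sites. If the background is solid, the choice $\mu=-w/R$ gives $\Omega\le Vp(0)-100wR$. This case is also negligible.

**b) One contour with $A<A_{\min}$.** Define
$$M(A)=-w\sqrt A+\min_{|\mu|\le K_2/R}\Omega(\mu,A),$$
with $K_2$ a large constant.

If $x\le1/100$, then $A_{\min}\le A_0/2$. Taking $\mu=4w/(mR)$ in Eq. (14) gives
$$M(A)\le Vp(0)-(2-32x)wR+O(1).$$
These areas are negligible, and so is $Z_{\rm vap}$, which corresponds to $A=0$.

If $x\ge1/100$, then $M(A)=Vp(0)-F_0(A)+O(1)$. The function $F_0$ is concave on $[0,A_{\min}]$. It exceeds $F_0(0)+w\sqrt A/2$ for $0<A\le cR^2$, and $F_0(A_{\min})\ge F_0(A_0)+cR$. Thus
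$$F_0(A)\ge\min[F_0(0),F_0(A_0)]+c\sqrt A .$$
A large contour has $A\ge|\Gamma|/4\ge s/2$, so Eq. (15) makes these areas negligible too.

Together with Eq. (16), these bounds also give $e^{M(A)}\le L^K(Z_{\rm isl}+Z_{\rm vap})$ for every $A\le V/300$.

**c) Several large contours.** Let $\Gamma_1$ have the largest area $A_1$, and let the others have total length $n$. By the isoperimetric inequality they enclose at most $n\sqrt{A_1}/4$ sites. The solid area $A$ therefore satisfies $\sqrt A\le\sqrt{A_1}+n/8$, which gives $w\sqrt A\le w\sqrt{A_1}+bn/2$.

Use Eq. (5) at the value of $\mu$ that attains $M(A)$. The canonical weight of the family is at most
$$Ke^{M(A)}\;u_0(\Gamma_1)e^{w\sqrt{A_1}}\;e^{-(b/2-1)n}.$$
By Theorem 2, the middle factor sums to $O(V)$. The sum of the last factor over nonempty families of large contours is negligible. The bound on $e^{M(A)}$ from b) finishes the estimate.

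For $x\le\bar x<1/4$, step b) and Eqs. (21)–(23) show that $Z_{\rm vap}/Z_{\rm isl}$ is negligible. This completes the proof of Theorem 1. ∎

The two states compete at $x=1/4$, where $N_e$ equals
$$N_c=\tfrac32m^{-1/3}(w\chi V)^{2/3}.$$
This is the threshold of Refs. 2 and 7. The behaviour at the threshold itself was left open in Ref. 3, and we can now determine it for the periodic lattice at low temperature.

Near $x=1/4$, the prefactors in Eqs. (22) and (23) have a ratio proportional to $V^{3/2}A_0^{-5/4}$, and hence to $V^{2/3}$. The cubic terms tend to constants. As a function of $N_e$, the difference $F_0(0)-F_0(A_0)$ has first derivative $mA_0/\chi V$ and second derivative $O(1/V)$. At threshold $mA_0=2N_c/3$.

For $N_e-N_c=o(L)$, the canonical probability $P$ of finding an island therefore satisfies
$$P=\frac1{1+e^{-\Theta}}+o(1),\qquad\Theta=\frac{2N_c}{3\chi V}(N_e-N_c)+\frac23\ln V+k_0,\tag{24}$$
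where $k_0$ depends only on the temperature. The transition has a width of order $V^{1/3}$ atoms and is centred at
$$N_e=N_c-\frac{\chi V\ln V}{N_c}+O(V^{1/3}).$$
The leading correction to the threshold density is thus of order $V^{-2/3}\ln V$. Earlier fits used a pure power $V^{-2/3}$, while noting that logarithms were possible [19].

## VIII. Conclusions

We have obtained the Gibbs-Thomson formula for the lattice gas through order $1/r^2$, with a bound on the remainder. Equation (20) separates two effects that no equation of state contains. The term $5/4$ comes from fluctuations of shape at fixed area. The term $3x/[4(1-x)]$ comes from fluctuations of the area in a finite box. Their sum is $5/4$ for $r\gg r_{\min}$ and rises to $3/2$ at the condensation threshold.

At low temperature these effects dominate the second order. The ratios $\chi/\rho_\infty$ and $\chi'/\rho_\infty$ are $1+O(e^{-2b})$, so interactions in the vapour contribute only $O(b^2e^{-2b})$ to the coefficient of $1/r^2$ in $\ln\rho$. The fluctuation contribution tends to $(5-2x)/[4\pi(1-x)]$.

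Our proof requires a large $b_0$, which we have not optimized, and it does not reach the temperatures simulated in Ref. 1. Every coefficient in Eq. (4) is defined for all $T<T_c$. We expect the formula to hold throughout that range, but have not proved it.
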